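\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\|#1\|_\infty}
\newcommand{\RF}{\textsc{RandomFacet}}

\title[Smoothed analysis of RandomFacet and the least-index rule]{Smoothed analysis of RandomFacet and the least-index rule for discounted games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that \RF{} and the least-index (Bland) rule have polynomial smoothed complexity on two-player stochastic games with any fixed discount factor. In the worst case, both rules are superpolynomial already on deterministic one-player games of this kind.

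More generally, suppose that the game has $m$ actions and lasts at most $H$ moves in expectation, and that the payoffs are independent, with unimodal densities bounded by $\phi$. Then the expected number of switches is at most $\phi\,(2m)^{22+2\log H}$. When $H$ is polynomial in $m$, it is at most $\phi\, m^{O(\log m/\log\log m)}$. Only the payoffs of the player who switches need to be random, and in this model we show that the last bound is optimal for the least-index rule.

For a fixed discount factor, this answers a question of Loff and Skomra \cite{LS24}. We do not settle their question for arbitrary discount factors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A history of recursive pivoting rules}
Policy iteration solves a turn-based stochastic game \cite{Sha53} by repeatedly switching one player's policy to an action that improves it. With a single player, this is the simplex method. There are usually many improving actions, and a \emph{rule} must choose among them.

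Two of the best-known rules are recursive: they put an action aside, solve the remaining game, and only then ask whether that action is improving. The \emph{least-index rule} of Bland \cite{Bla77} does so in a fixed order. We consider it on games with two actions per state, where it is also called simple policy iteration \cite{MC94}. \RF{}, due to Kalai \cite{Kal92} and to Matou\v{s}ek, Sharir and Welzl \cite{MSW96}, uses a random order. It gave the first subexponential algorithms for stochastic games \cite{Lud95,Hal07}; see \cite{Zwi26} for a recent analysis.

Neither rule is polynomial. The least-index rule is exponential \cite{AC78,MC94}. Friedmann, Hansen and Zwick \cite{FHZ14} showed that \RF{} can need $2^{m^{\Omega(1)}}$ switches to find shortest paths in an acyclic graph with $m$ edges. Both rules remain superpolynomial for every fixed discount factor $\gamma$.\footnote{For the least-index rule, see Example~\ref{ex:worst}. For \RF{}, subdivide the edges of the acyclic graph to make it layered, and multiply by $\gamma^d$ the weights of the edges leaving the layer at distance $d$ from the target. This preserves the improving switches.}

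\subsection{Algorithms for games}
Rules that look at the \emph{size} of an improvement, such as those of Howard and Dantzig, are polynomial for a fixed discount factor \cite{Ye11,HMZ13}. For arbitrary discount factors, polynomial-time algorithms were announced by OpenAI in 2026; see the accounts in \cite{Fea26,Com26}. These algorithms search the space of values, and do not tell us how the classical rules behave. That behavior is our subject here. We do not propose a faster algorithm.

\subsection{Smoothed analysis}
Spielman and Teng \cite{ST04} proved that the shadow vertex rule is polynomial on randomly perturbed linear programs, and asked about other rules. The later improvements of their bound, such as \cite{DH20}, concern the same rule.

Loff and Skomra \cite{LS24} brought smoothed analysis to deterministic two-player games on ergodic graphs, and their result has since been extended to all graphs \cite{LS26,ACL26}. The rule of \cite{LS24} was designed for the purpose: it runs Howard's rule while raising the discount factor. That paper asks whether the standard rules, \RF{} among them, also have polynomial smoothed complexity, and whether anything can be done for stochastic games.

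We answer in terms of the \emph{horizon} $H$, an upper bound on the expected duration of the game. A discount factor $\gamma$ gives $H=1/(1-\gamma)$, and an acyclic game with $n$ states has $H=n$. Logarithms are in base $2$.

\begin{theorem}[main theorem]\label{thm:main}
Consider a two-player stochastic game with $m$ actions, horizon $H$, and payoffs in $[-1,1]$. Suppose that the payoffs of Max are independent and have unimodal densities bounded by $\phi$. From any fixed initial policy, the expected number of switches made by \RF{} is at most
\[
\phi\,(2m)^{22+2\log H}.
\]
If $H\le\poly(m)$, it is at most $\phi\, m^{O(\log m/\log\log m)}$. The same bounds hold for the least-index rule, when Max has at most two actions per state.
\end{theorem}

Gaussian perturbations are covered by Corollary~\ref{cor:gauss}. As far as we know, this is the first polynomial smoothed bound for a simplex or policy-iteration rule that sees only \emph{which} switches are improving, on a class of instances where the rule is superpolynomial in the worst case. The second bound applies to all acyclic shortest path problems, and so to the graphs of \cite{FHZ14}. Its exponent cannot be improved.

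\begin{theorem}[matching lower bound]\label{thm:lower-intro}
For every large $m$, there is a game with at most $m$ actions and discount factor $1-1/m$, and a distribution of payoffs as in Theorem~\ref{thm:main} with $\phi=O(m)$, on which the least-index rule makes $m^{\Omega(\log m/\log\log m)}$ switches with probability $1$.
\end{theorem}

This game has stochastic transitions, and the payoffs of Min are not perturbed.

\subsection{A naive approach and our approach}
Values only increase during policy iteration, so a long run consists mostly of tiny improvements. In a \emph{fixed} subgame, a tiny improvement is unlikely, by the usual isolation argument \cite{MVV87,BV06}. One would like to conclude that runs are short. But there are exponentially many subgames, and the ones that get visited depend on the noise. This is a real obstacle. Example~\ref{ex:cancel} gives a game with constant horizon in which a suitable sequence of improving switches first cancels the noise, and then continues for $2^{\Omega(\sqrt m)}$ steps.

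What saves a recursive rule is that it must pay for what it learns about the noise. Follow one branch of the recursion tree. Fine details of the payoffs affect this branch only when two actions are nearly tied and one of them is put aside. That action does not come back on this branch. So each near-tie transmits a bounded amount of information, and uses up one independent random variable.

We turn this into a counting argument. Given the payoffs rounded to precision $\eta$, a branch with $\kappa$ near-ties can be guessed at a cost of $4^\kappa\poly(m)/\eta$. On the other hand, it is very unlikely that a constant fraction of these ties are tighter than $\eta$ by a factor $\poly(H)$. A branch has at most $m$ near-ties, so their number can halve only about $\log m$ times as $\eta$ decreases. Hence every branch is accounted for at one of $O(\log m)$ scales.

\subsection{Related work}
Christ and Yannakakis \cite{CY23} proved a smoothed lower bound of $2^{m^{\Omega(1)}}$ for Howard's rule on stochastic one-player games, with no restriction on the horizon.

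The idea of reconstructing an object from partial information about the input, so as to keep some randomness for an unlikely event, appears in the analysis of Pareto optima by Moitra and O'Donnell \cite{MO12}. A pigeonhole argument over logarithmically many scales was used by Etscheid and R\"oglin \cite{ER17} for local max-cut. Their scales are lengths of time intervals, and ours are precisions. The fact that an entering action stays in the policy for the rest of the recursive call is the basis of the analysis in \cite{MSW96,Lud95}. Our lower bound borrows the successive-approximation converter from electronics.

\subsection{Outline of the paper}
Section~\ref{sec:toy} studies a one-player counter, with and without noise. Section~\ref{sec:games} defines the class of rules that we analyze. Section~\ref{sec:upper} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower-intro}.

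\subsection{Technical summary}
A \emph{game} has $n$ states, each owned by Max or Min, and $m\ge n$ actions. An action $a$ belongs to a state $i(a)$, and every state has at least one action. Playing $a$ pays $r_a$ to Max and moves the game to state $j$ with probability $P_{aj}$. With the remaining probability, the game stops. A \emph{policy} of a player is a set containing one action of each of that player's states. The game has \emph{horizon} $H$ if the expected number of moves is at most $H$, for all policies and all initial states.

For a policy $\sigma$ of Max, let $v(\sigma)\in\R^n$ be the expected total payoff against a best response of Min. An action $a$ of Max is \emph{improving} if $r_a+P_av(\sigma)>v_{i(a)}(\sigma)$. A \emph{switch} replaces $\sigma$ by the policy $\sigma[a]$ that uses $a$ at state $i(a)$. We count the switches of Max.

We describe a branch of the recursion tree by its \emph{trace} $\omega$, which has a weight $\pi(\omega)$ that does not depend on the payoffs. The expected number of switches is the total weight of the traces that are realized (Lemma~\ref{lem:count}). After rounding the payoffs to precision $\eta$, each trace has a number $\kappa(\omega)$ of near-ties, and the traces compatible with the rounding satisfy
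\[
\sum_\omega \pi(\omega)\,4^{-\kappa(\omega)}\le 3m^4/\eta
\]
(Lemma~\ref{lem:guess}). Near-ties along a trace are essentially independent (Lemma~\ref{lem:ties}), and at the right scale this supplies the factor $4^{-\kappa(\omega)}$.

\section{Toy example: a one-player counter}\label{sec:toy}

We start with a variation on the examples of Klee and Minty \cite{KM72} and of \cite{MC94}. Here and in Section~\ref{sec:lower}, $v(c)$ is the value of state $c$ under the current policy.

\begin{definition}
Let $0<\eps<1$ and $\alpha_k\coloneqq(\eps/4)^k$. For $1\le k\le N$, let $A_k,B_k$ be states of Max with actions $0$ and $1$, forming \emph{layer} $k$. Fix the choices of Max at all other states. The layers form a \emph{counter} with inputs $A_0,B_0$ if, for some $\theta\in\R$, the following holds for every choice of actions in the layers.
\begin{enumerate}
\item $v(A_0)-v(B_0)$ has a fixed sign, and absolute value at least $1/2$.
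\item For $c$ in layer $k$, there are numbers $\rho_{c,a}$ with $|\rho_{c,a}|\le\alpha_N/4$ such that, putting
\[
x_{c,0}=\theta+\eps v(A_{k-1})+\alpha_k\mathbf 1_{c=B_k}+\rho_{c,0},\qquad
x_{c,1}=\theta+\eps v(B_{k-1})+\alpha_k\mathbf 1_{c=B_k}+\rho_{c,1},
\]
the action $a$ in use has $x_{c,a}=v(c)$, and the other action is improving if and only if $x_{c,1-a}>v(c)$.
\end{enumerate}
\end{definition}

Call a state \emph{wrong} if it has an improving action, and \emph{right} otherwise.

\begin{lemma}\label{lem:counter}
Rank the states of a counter as $A_N,B_N,A_{N-1},\dots,A_1,B_1$. Suppose that both states of layer $1$ are wrong and all others are right. Then always switching the first wrong state takes $2^{N+1}-2$ switches.
\end{lemma}

\begin{proof}
Let $u_k\coloneqq v(A_k)-v(B_k)$. We show by induction that $|u_k|\ge\alpha_k/2$. Since $\eps|u_{k-1}|\ge2\alpha_k$, a state of layer $k$ is right exactly when it points to the one of $A_{k-1},B_{k-1}$ with larger value. If $A_k$ is right and $B_k$ is wrong, then $u_k\ge2\alpha_k-\alpha_k-\alpha_k/2=\alpha_k/2$. In the three other cases, $u_k\le-\alpha_k/2$.

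Suppose that both states of layer $k$ are wrong and all higher layers are right. Let $T_k$ be the number of switches until layers $k,\dots,N$ are right. First $A_k$ is switched, and $u_k$ changes sign. Now both states of layer $k+1$ are wrong, $u_{k+1}$ is still negative, and the layers above are still right. After $T_{k+1}$ more switches, $B_k$ is switched, and $u_k$ changes sign again. So $T_k=2+2T_{k+1}$, with $T_{N+1}=0$.
\end{proof}

\begin{example}\label{ex:worst}
Take $\eps=\gamma$ and $\theta=\rho_{c,a}=0$, and let $A_0,B_0$ have loops with payoffs $1$ and $-1$. This is a deterministic one-player game with discount factor $\gamma$. Starting from action $1$ everywhere, the least-index rule makes exponentially many switches.
\end{example}

Noise destroys this example, since the $\alpha_k$ are exponentially small. But improving switches can remove the noise.

\begin{example}\label{ex:cancel}
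Take $\eps=1/4$ and $\theta=0$. Let $A_0,B_0$ pay $1/2$ and $-1/2$ and then stop. Give each action $(c,a)$ of the layers its own \emph{digits} $d_1,\dots,d_{8N}$. A digit is a state whose two actions pay $-1/2$ and $1/2$ and then stop. Besides its move to the previous layer, $(c,a)$ moves to $d_t$ with probability $w_t=(2/3)^{t-1}/6$. The horizon is $4$, and $m=O(N^2)$.

Perturb every payoff by at most $1/10$. If $\xi$ is the perturbation of $(c,a)$, then $\rho_{c,a}=y_{8N+1}$, where $y_t\coloneqq\xi+\sum_{s<t}w_sv(d_s)$. We have $|y_1|\le w_1$. If $|y_t|\le w_t$ and the sign of $d_t$ is chosen opposite to that of $y_t$, then $|y_{t+1}|\le0.6w_t\le w_{t+1}$. So some choice of signs gives $|\rho_{c,a}|\le\alpha_N/4$.

Start with all digits negative and with action $1$ in the layers. Making a digit positive is an improving switch, so we can reach the desired signs, and then apply Lemma~\ref{lem:counter}. Hence, for \emph{every} such perturbation, there is a sequence of $2^{\Omega(\sqrt m)}$ improving switches.
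\end{example}

Thus any proof of Theorem~\ref{thm:main} has to use the structure of the rule.

\section{Stochastic games and recursive rules}\label{sec:games}

\subsection{Subgames and slacks}
Let $A$ be the set of actions of Max. A \emph{subgame} is a set $G\subseteq A$ with at least one action at each state of Max. Min always keeps all actions. We use the classical theory of stopping games \cite{Sha53,FV97}. The subgame $G$ has a value $v(G)=v(G,r)\in\R^n$, which is the unique solution of
\[
v_i=\max_{a\in G:\,i(a)=i}(r_a+P_av)\ \text{ at states of Max},\qquad
v_i=\min_{a:\,i(a)=i}(r_a+P_av)\ \text{ at states of Min}.
\]
A policy $\sigma\subseteq G$ is \emph{optimal}, meaning that $v(\sigma)=v(G)$, if and only if it attains all the maxima. The \emph{slack} of any action $a\in A$ is
\[
s_a(G)=s_a(G,r)\coloneqq v_{i(a)}(G)-r_a-P_av(G).
\]
So $a$ is improving for $\sigma$ if and only if $s_a(\sigma)<0$. Note that $v(G)$ does not depend on $r_a$ for $a\in A\setminus G$.

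\begin{lemma}\label{lem:basic}
Let $G,G'$ be subgames, and $\delta\ge0$.
\begin{enumerate}
\item[(a)] $\norm{v(G)}\le H\norm r$, and $G\subseteq G'$ implies $v(G)\le v(G')$.
\item[(b)] If $\norm{r-\tilde r}\le\eta$, then $\norm{v(G,r)-v(G,\tilde r)}\le H\eta$ and $|s_a(G,r)-s_a(G,\tilde r)|\le3H\eta$.
\item[(c)] If $G'$ has, at each state of Max, an action with $s_a(G)\le\delta$, then $v(G')\ge v(G)-H\delta$.
\item[(d)] If $0\le v(G')-v(G)\le\delta$, then $|s_a(G')-s_a(G)|\le\delta$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on values in (a) and (b) hold for each pair of policies, and so they hold for the max-min. The statements about slacks follow from the definition. For (c), let $\sigma\subseteq G'$ consist of such actions. Every action of $\sigma$ and every action of Min satisfies $r_a+P_av(G)\ge v_{i(a)}(G)-\delta$. Sum these inequalities along the play and take expectations.
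\end{proof}

By (c), a switch to an improving action gives $v(\sigma[a])\ge v(\sigma)$. The two vectors differ, so no policy is ever repeated.

We call $r$ \emph{generic} if every subgame $G$ has a unique optimal policy, denoted $\opt(G)$. This holds almost surely in our model. Indeed, if $a\ne a'$ belong to the same state and both have zero slack in $G$, then $s_a(G\setminus\{a\})=0$, which determines $r_a$ from the other payoffs.

\subsection{Oblivious rules}
Both of our rules are instances of the following procedure. They differ only in the choice of the order on line 2.

\medskip
\begin{algorithmic}[1]
\Procedure{Facet}{$G,\sigma$}\Comment{$\sigma\subseteq G$ is a policy}
\State order the actions of $G\setminus\sigma$ as $a_1,\dots,a_f$
\State $\tau\gets\sigma$
\For{$p=1,\dots,f$}
\If{$a_p$ is improving for $\tau$}
\State $G'\gets\sigma\cup\{a_1,\dots,a_p\}$, without the actions of $i(a_p)$ other than $a_p$
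\State $\tau\gets\textsc{Facet}(G',\tau[a_p])$\Comment{one switch}
\EndIf
\EndFor
\State\Return $\tau$
\EndProcedure
\end{algorithmic}
\medskip

After iteration $p$, the policy $\tau$ is optimal in $\sigma\cup\{a_1,\dots,a_p\}$. Indeed, if $a_p$ is not improving, then adding it does not change the value. If it is improving, then the value changes, so every optimal policy uses $a_p$, and the deletion on line 6 is harmless.

\begin{definition}
A rule for line 2 is \emph{oblivious} if it uses independent randomness in different calls, and there are numbers $\pi_G(D,e)$, independent of the payoffs, with the following property. For every policy $\sigma\subseteq G$, every $e\in G\setminus\sigma$ and every $D\subseteq G\setminus(\sigma\cup\{e\})$, the probability that the actions after $e$ in the order are exactly those of $D$ equals $\pi_G(D,e)$.
\end{definition}

\begin{example}
\RF{} uses a uniformly random order. Since $f$ depends only on $G$, it is oblivious, with $\pi_G(D,e)=|D|!\,(f-1-|D|)!/f!$. The usual formulation does not delete the other actions of $i(a_p)$. This makes no difference to the distribution of the switches. Every policy visited in the recursive call beats, at some state, all policies of the subgame that avoid $a_p$. So none of those other actions is ever switched to.
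\end{example}

\begin{example}
Suppose that Max has at most two actions per state, and that the states are ranked. Order $G\setminus\sigma$ by the rank of the states. In every call, the states that still have two actions form an initial segment of those that had two at the start. So the procedure always switches the first state with an improving action: it is the least-index rule. It is oblivious, with $\pi_G(D,e)=1$ if $D$ consists of one action of each two-action state of $G$ ranked after $i(e)$, and $\pi_G(D,e)=0$ otherwise.
\end{example}

\section{Smoothed analysis of oblivious rules}\label{sec:upper}

Fix a game with horizon $H$, an oblivious rule, an initial policy $\sigma_0$, and payoffs of Min in $[-1,1]$. We study the call $\textsc{Facet}(A,\sigma_0)$.

\subsection{Traces}

\begin{definition}
A \emph{trace} is a sequence $\omega=(D_l,e_l,b_l)_{1\le l\le t}$ with $t\ge1$. It defines $G_0\coloneqq A$, $i_l\coloneqq i(e_l)$, and
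\begin{align*}
U_l&\coloneqq G_{l-1}\setminus D_l, & G_l&\coloneqq\{a\in U_l: i(a)\ne i_l\}\cup\{e_l\},\\
L_l&\coloneqq U_l\setminus\{e_l\}, & X_l&\coloneqq D_l\cup\{a\in G_{l-1}: i(a)=i_l,\ a\ne b_l\}.
\end{align*}
We require that $D_l\subseteq G_{l-1}$, that $e_l\ne b_l$ are actions of $U_l$ at the same state, and that $L_l$ is a subgame. The \emph{weight} of $\omega$ is $\pi(\omega)\coloneqq\prod_l\pi_{G_{l-1}}(D_l,e_l)$.

Given a generic $r$, let $\sigma_l\coloneqq\opt(L_l)[e_l]$. We say that $r$ \emph{realizes} $\omega$ if, for all $l$,
\[
\sigma_{l-1}\cap X_l=\emptyset\qquad\text{and}\qquad s_{e_l}(L_l)<0.
\]
\end{definition}

In words, the call $\textsc{Facet}(G_{l-1},\sigma_{l-1})$ starts with action $b_l$ at state $i_l$. It solves $L_l$, switches to $e_l$ while $D_l$ is still put aside, and calls $\textsc{Facet}(G_l,\sigma_l)$.

Each step leaves one more state with a single action, and $X_l$ only meets states that have at least two actions in $G_{l-1}$. Hence $t\le m/2$, and the sets $X_l$ are pairwise disjoint. For $l\ge2$, the subgames $G_{l-1}$ and $L_{l-1}$ differ only at $i_{l-1}$, so $X_l\subseteq L_{l-1}$.

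\begin{lemma}\label{lem:count}
For generic $r$, the expected number of switches is the sum of $\pi(\omega)$ over the traces realized by $r$. Moreover, a realized trace satisfies, for $l\ge2$,
\begin{equation}\label{eq:nested}
v(L_{l-1})\le v(L_l)\le v(U_l)\le v(U_{l-1}).
\end{equation}
\end{lemma}

\begin{proof}
Switches correspond to recursive calls. The chain of calls leading to a given call defines a realized trace, and different calls give different traces. By obliviousness, a realized trace occurs with probability $\pi(\omega)$. For \eqref{eq:nested}, use $v(L_{l-1})\le v(\sigma_{l-1})$ and $\sigma_{l-1}\subseteq L_l\subseteq U_l\subseteq U_{l-1}$.
\end{proof}

\begin{definition}
Suppose that $r$ realizes $\omega$. For $l\ge2$, the \emph{margin} of an action $a\in X_l$ is $s_a(L_{l-1},r)\ge0$.
\end{definition}

A trace has at most $m$ margins. In the next two subsections we fix $0<\eta\le1$ and an axis-parallel cube $Q\subseteq\R^A$ of side $\eta$. We identify a point of $Q$ with the payoff vector obtained by appending the payoffs of Min.

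\subsection{Near-ties are independent}

\begin{lemma}\label{lem:ties}
Fix a trace $\omega$ and $\delta>0$. Let $Y$ be a subset of $X_2\cup X_4\cup\cdots$ or of $X_3\cup X_5\cup\cdots$. For $r$ uniform in $Q$,
\[
\Prob(\text{$r$ realizes $\omega$, and all actions of $Y$ have margin at most $\delta$})\le(2H\delta/\eta)^{|Y|}.
\]
\end{lemma}

\begin{proof}
Suppose that the event holds. For each element of $Y$ we find a constraint that confines one payoff, its \emph{private} payoff, to an interval of length at most $2H\delta$ determined by other payoffs. Let $M_l\coloneqq L_{l-1}\setminus X_l$. This set contains $\opt(L_{l-1})$, so $v(M_l)=v(L_{l-1})$.

If $a\in Y\cap X_l$ and $a\ne e_l$, the constraint is $0\le s_a(M_l)\le\delta$. The private payoff is $r_a$, and its interval is determined by the payoffs in $M_l$.

If $e_l\in Y$, let $M'_l\coloneqq(M_l\setminus\{b_l\})\cup\{e_l\}\subseteq L_{l-1}$. Lemma~\ref{lem:basic}(a,c) gives $0\le v(L_{l-1})-v(M'_l)\le H\delta$. Since $s_{b_l}(L_{l-1})=0$, part (d) gives the constraint $|s_{b_l}(M'_l)|\le H\delta$. The private payoff is $r_{b_l}$, and its interval is determined by the payoffs in $M'_l$.

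List the constraints by increasing $l$, putting that of $e_l$ last within step $l$. The private payoffs of step $l$ belong to $G_{l-1}\setminus G_l$. The constraints of a step $l'\ge l+2$ only involve payoffs in $L_{l'-1}\subseteq G_{l'-2}\subseteq G_l$. Within step $l$, an action of $X_l\setminus\{e_l\}$ is in neither $M_l$ nor $M'_l$. So no private payoff occurs in a later constraint of the list. Integrating over the private payoffs in this order proves the claim.
\end{proof}

\subsection{Guessing a trace from rounded payoffs}
Fix any $\tilde r\in Q$. The \emph{candidates} of a trace are $C_1\coloneqq\sigma_0$ and, for $l\ge2$,
\[
C_l\coloneqq\{e_{l-1}\}\cup\{a\in G_{l-1}\cap L_{l-1}: s_a(L_{l-1},\tilde r)\le6H\eta\}.
\]
The set $C_l$ is a subgame, and it is determined by $\tilde r$ and the first $l-1$ steps. Put
\[
\kappa_l\coloneqq|C_l\cap X_l|,\qquad\kappa(\omega)\coloneqq\textstyle\sum_l\kappa_l .
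\]
If some $r\in Q$ realizes $\omega$, then Lemma~\ref{lem:basic}(b) shows that $\sigma_{l-1}\subseteq C_l$. In that case $\kappa_1=0$, and for $a\in X_l$ with $l\ge2$,
\begin{equation}\label{eq:cand}
\text{$a$ has margin at most $3H\eta$}\ \Longrightarrow\ a\in C_l\ \Longrightarrow\ \text{$a$ has margin at most $9H\eta$}.
\end{equation}

\begin{lemma}\label{lem:guess}
Let $\Omega$ be the set of traces realized by some generic $r\in Q$ with $\norm r\le1$. Then
\[
\sum_{\omega\in\Omega}\pi(\omega)\,4^{-\kappa(\omega)}\le3m^4/\eta .
\]
\end{lemma}

\begin{proof}
We describe a random experiment that sees only $\tilde r$, and either fails or outputs a trace. Its parameters are a state $j$, a multiple $x\in[-H,H]$ of $H\eta$, and integers $1\le t\le m/2$ and $0\le u\le t$. There are at most $3m^3/\eta$ choices of parameters.

For $l=1,\dots,t$, draw a uniformly random policy $\hat\sigma\subseteq C_l$, and order $G_{l-1}\setminus\hat\sigma$ as $a_1,\dots,a_f$ according to the rule. Then choose a position $p$ as follows.
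\begin{enumerate}
\item[(i)] If $l\le u$, take the $p$ such that
\[
v_j(\hat\sigma\cup\{a_1,\dots,a_{p-1}\},\tilde r)\le x<v_j(\hat\sigma\cup\{a_1,\dots,a_p\},\tilde r).
\]
By monotonicity, there is at most one.
\item[(ii)] If $l=u+1$, draw $p$ uniformly from $\{1,\dots,m\}$.
\item[(iii)] If $l>u+1$, draw an integer $g\ge1$ with probability $2^{-g}$. Take the position of the $g$th element of $C_l$ in the order, counting from the end.
\end{enumerate}
Fail if there is no such position. Otherwise, put $e_l=a_p$ and $D_l=\{a_{p+1},\dots,a_f\}$, and let $b_l$ be the action of $\hat\sigma$ at state $i(e_l)$.

We claim that every $\omega\in\Omega$ is output with probability at least $\pi(\omega)4^{-\kappa(\omega)}/m$, for some choice of parameters. The lemma follows, because for each choice the output probabilities sum to at most $1$.

Let $r$ realize $\omega$, and let $t$ be the length of $\omega$. By \eqref{eq:nested}, the steps $l$ with
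\[
\norm{v(U_l,r)-v(L_l,r)}>3H\eta
\]
form an initial segment $\{1,\dots,u\}$. If $u\ge1$, we can choose $j$ and $x$ such that
\[
v_j(L_u,r)+H\eta\le x<v_j(U_u,r)-H\eta .
\]
By \eqref{eq:nested} and Lemma~\ref{lem:basic}(b), we then have
\begin{equation}\label{eq:level}
v_j(L_l,\tilde r)\le x<v_j(U_l,\tilde r)\qquad\text{for all }l\le u.
\end{equation}
For $l>u+1$, on the other hand, \eqref{eq:nested} gives $0\le v(L_l,r)-v(L_{l-1},r)\le3H\eta$. Since $s_{e_l}(L_l,r)<0$, Lemma~\ref{lem:basic}(d) shows that the margin of $e_l$ is at most $3H\eta$. So $e_l\in C_l$, by \eqref{eq:cand}.

Suppose that the experiment has reproduced the first $l-1$ steps of $\omega$. Consider a state with $c$ candidates, of which $y$ are in $X_l$. The action of $\sigma_{l-1}$ at this state is a candidate outside $X_l$, so $c\ge y+1$. Therefore $\hat\sigma$ avoids $X_l$ at this state with probability $1-y/c\ge1/(y+1)\ge2^{-y}$. Multiplying over the states, we have $\hat\sigma\cap X_l=\emptyset$ with probability at least $2^{-\kappa_l}$, and in that case $b_l\in\hat\sigma$.

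Given such a $\hat\sigma$, the actions after $e_l$ are exactly $D_l$ with probability $\pi_{G_{l-1}}(D_l,e_l)$. The position of $e_l$ is then chosen with probability $1$ in case (i), by \eqref{eq:level}, and with probability $1/m$ in case (ii). In case (iii), it is chosen with probability $2^{-g}$ for $g=|C_l\cap(D_l\cup\{e_l\})|\le\kappa_l$. Case (ii) occurs at most once, so multiplying over $l$ proves the claim.
\end{proof}

\subsection{Choosing the scale}

\begin{theorem}\label{thm:general}
Suppose that the payoffs of Max are independent, lie in $[-1,1]$, and have unimodal densities bounded by $\phi$. Let $\beta\ge2$ and $\Lambda\coloneqq18\cdot64^\beta H^2$. Then the expected number of switches of any oblivious rule is at most
\[
19\,\phi\,m^5\,\Lambda^{1+\log m/\log\beta}.
\]
\end{theorem}

\begin{proof}
Let $\eta_k\coloneqq\Lambda^{-k}/(2m\phi)$ for $k\ge0$. Since $\phi\ge1/2$, we have $\eta_k\le1$. When $r$ realizes $\omega$, let $K_k$ be the number of actions with margin at most $9H\eta_k$. Define the \emph{type} of $(\omega,r)$ as the least $k$ with $K_{k+1}\ge K_k/\beta$. If the type is $k\ge1$, then $1\le K_{k-1}\le m/\beta^{k-1}$. So the type is at most $1+\log m/\log\beta$.

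Fix $k$ and write $\eta=\eta_k$. Let $T_k(r)$ be the total weight of the traces that $r$ realizes with type $k$, and put $T_k(r)=0$ unless $r$ is generic and $\norm r\le1$. We first bound the mean of $T_k$ on a cube $Q$ of side $\eta$.

Let $r\in Q$ realize $\omega$ with type $k$. Write $\kappa=\kappa(\omega)$ and $\delta=9H\eta/\Lambda$. By \eqref{eq:cand}, we have $K_k\ge\kappa$. So at least $\kappa/\beta$ actions have margin at most $\delta$. Again by \eqref{eq:cand}, they all lie in $\bigcup_l(C_l\cap X_l)$, a set of size $\kappa$ that does not depend on $r$. At least half of them come from steps of the same parity, and these form a set $Y$ as in Lemma~\ref{lem:ties}. There are at most $2^\kappa$ choices for $Y$, and $2H\delta/\eta=64^{-\beta}$. Hence, for $r$ uniform in $Q$,
\[
\Prob(\text{$r$ realizes $\omega$ with type $k$})\le2^\kappa\,(64^{-\beta})^{\kappa/(2\beta)}=4^{-\kappa}.
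\]
By Lemma~\ref{lem:guess}, the mean of $T_k$ on $Q$ is at most $3m^4/\eta$.

Now partition $\R$ into intervals of length $\eta$, and replace each density by its supremum on each interval. A unimodal density bounded by $\phi$ has total variation at most $2\phi$, so the new function has integral at most $1+2\phi\eta\le1+1/m$. The product of these functions dominates the density of $r$, is constant on cubes of side $\eta$, and has integral at most $3$. Therefore
\[
\mathbb E\,T_k(r)\le9m^4/\eta_k=18\,\phi\,m^5\Lambda^k .
\]
Sum over the types and apply Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $\beta=2$ we have $\Lambda\le2^{17}H^2$, and $\Lambda^{1+\log m}=(2m)^{\log\Lambda}$. This gives the first bound. If $H\ge4$, we can take $\beta=\log H$. Then $\Lambda\le H^{11}$, and we obtain
\begin{equation}\label{eq:loglog}
19\,\phi\,m^5\,H^{11+11\log m/\log\log H}.
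\end{equation}
Replacing $H$ by $\max\{H,m,4\}$ gives the second bound.
\end{proof}

\subsection{Gaussian noise and mean-payoff games}

\begin{corollary}\label{cor:gauss}
Suppose that payoffs in $[-1,1]$ are all perturbed by independent Gaussians with mean $0$ and standard deviation $1/\phi$. Then the bounds above hold with $\phi+2\sqrt m$ in place of $\phi$, up to an additive $1$.
\end{corollary}

\begin{proof}
With probability at most $2me^{-2m}\le2^{-m}$, some perturbation exceeds $2\sqrt m/\phi$ in absolute value. There are never more than $2^m$ switches, so this event contributes at most $1$. Condition on its complement and on the payoffs of Min. The payoffs of Max are still independent, with unimodal densities bounded by $\phi$. Now divide all payoffs by $1+2\sqrt m/\phi$.
\end{proof}

\begin{corollary}
Take a deterministic mean-payoff game on an ergodic graph, perturbed as in Corollary~\ref{cor:gauss}, and let $0<\eps<1$. Put $H=48n^2(m/\eps)(\phi+\sqrt{2m/\eps})$. With probability at least $1-\eps$, \RF{} run with discount factor $1-1/H$ returns an optimal policy of the mean-payoff game. It makes $H^{O(\log m/\log\log m)}$ switches in expectation.
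\end{corollary}

\begin{proof}
Loff and Skomra \cite{LS24} define a condition number $\Delta$ and prove two facts about it. First, $\Delta<(8m/\eps)(\phi+\sqrt{2m/\eps})$ with probability at least $1-\eps$. Second, if $1>\gamma>1-1/(6n^2\Delta)$, then the discounted game has a unique pair of optimal policies, which is also optimal for the mean payoff. Combine these with \eqref{eq:loglog} and Corollary~\ref{cor:gauss}.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

We now make the least-index rule carry out the cancellation of Example~\ref{ex:cancel} by itself. The noise of an action is amplified by a loop and measured by auxiliary states. These states are then put aside, and serve as the digits that cancel the noise. The corrected action is more accurate than the states that measured it, so it can be used in the next generation of measurements.

\begin{theorem}\label{thm:lower}
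Let $H$ be large enough, and let $1\le J\le\log H$ be an integer. There is a game with discount factor $1-1/H$, with $(\log H)^{O(J)}$ actions, two at each state of Max, and with payoffs in $[-1000,1000]$, that has the following property. For every perturbation of the payoffs of Max by at most $1/(60H)$ each, the least-index rule makes $H^{\Omega(J)}$ switches from a fixed initial policy.
\end{theorem}

Theorem~\ref{thm:lower-intro} follows by taking $H=m$ and $J=\Theta(\log m/\log\log m)$, using uniform perturbations, and dividing the payoffs by $2000$.

\subsection{The game}
Put
\[
h=1/H,\quad\eps=10^{-4},\quad q=\lceil J\log H\rceil,\quad N=\lfloor (J\log H)/32\rfloor,\quad w_t=(2/3)^{t-1}/60 .
\]
We specify an action by its expression $r_a+P_av$. In every expression, the coefficients are nonnegative and sum to at most $1-h$. We make each sum equal to $1-h$ by sending the missing probability to an absorbing state of Min with payoff $0$.

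\smallskip\noindent\emph{Triggers.} There are states $z_1,\dots,z_{2qJ+1}$ of Max, and we also write $z_l$ for the value of $z_l$. Before perturbation, the action \emph{off} of $z_l$ has expression $0$, and the action \emph{on} has expression $(1-h)z_{l-1}-h$. Here $z_0$ stands for the constant $1000$.

\smallskip\noindent\emph{Comparators.} A comparator is a state of Max with actions $0$ and $1$. The comparators of \emph{generation} $J$ are $A_k,B_k$ for $1\le k\le N$. We let $A_0$ be the last trigger, and $B_0$ a state of Min with a single action, of expression $1$. Each action $(c,a)$ of a comparator of generation $g\ge1$ has its own \emph{digits} $d_1,\dots,d_q$, which are comparators of generation $g-1$. The \emph{reading time} of $d_t$ is
\[
p(d_t)\coloneqq2q(g-1)+aq+t-1 .
\]
Let $\xi_{c,a}$ be the perturbation of $(c,a)$, and define the \emph{residual}
\[
\rho_{c,a}\coloneqq\xi_{c,a}+h\sum_{t=1}^qw_t\bigl(v(d_t)-60.5\bigr),
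\]
where the sum is omitted in generation $0$. The expression of $(c,a)$ is $\rho_{c,a}+(1-2h)v(R_{c,a})$, where $R_{c,a}$ is a state of Min. This state has an action with expression $o/(1-2h)$ for each of the following \emph{options} $o$:
\[
\begin{array}{lll}
\text{wait:}&-20+z_{2qg-q}/2&\text{(if $g\ge1$ and $a=1$)},\\[2pt]
\text{loop:}&(1-4h)v(c)+4h\,(20a+z_{2qg}/4)&\text{(if $g\ge1$)},\\[2pt]
\text{compare:}&40+\eps I_{c,a}+z_{p(c)+1}/2&\text{(if $g<J$)},\\[2pt]
\text{compare:}&40+\eps I_{c,a}+\alpha_k\mathbf 1_{c=B_k}&\text{(if $c\in\{A_k,B_k\}$)},\\[2pt]
\text{store:}&60+a.&
\end{array}
\]
For $c\in\{A_k,B_k\}$, the inputs are $I_{c,0}=v(A_{k-1})$ and $I_{c,1}=v(B_{k-1})$, and $\alpha_k=(\eps/4)^k$. For the digit $d_t$ of an action $(c,a)$ of generation $g$, the inputs are
\[
I_{d_t,0}=v(c),\qquad I_{d_t,1}=20a+\frac{z_{2qg}}4-\frac{20.5}4\sum_{s=t}^qw_s .
\]
The game has $O((2q)^{J+1})=(\log H)^{O(J)}$ actions.

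\smallskip\noindent\emph{Ranking.} From first to last, the states of Max are ranked as follows:
\[
A_N,B_N,\dots,A_1,B_1,\quad z_{2qJ+1},\ S_{2qJ-1},\ z_{2qJ},\ S_{2qJ-2},\ \dots,\ z_2,\ S_0,\ z_1,
\]
where $S_p$ lists the digits with reading time $p$. Initially all triggers are off, and all comparators use action $0$.

\subsection{The run of the least-index rule}
Suppose that exactly $z_1,\dots,z_p$ are on. Then $z_{p+1}$ is the only trigger with an improving action. The triggers that are off have $|z_l|\le h/60$. Those that are on have $1000\ge z_l\ge1000-1002\,hl\ge500$, since $l=O(\log^3H)$.

So the triggers are switched on in order. Call \emph{phase} $p$ the moment just before $z_{p+1}$ is switched on. At that moment, no state ranked before $z_{p+1}$ has an improving action. This includes the states $A_k,B_k$ and all digits with reading time at least $p$. A digit with reading time $p$ is not switched again after phase $p$, as long as some trigger or some $A_k,B_k$ has an improving action. We only follow the run while this is the case.

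Let $x_{c,a}$ be the minimum of the numbers $\rho_{c,a}+o$ over the options $o$ other than loop, and (if $g\ge1$) of
\begin{equation}\label{eq:loop}
20a+\frac{z_{2qg}}4+\frac{\rho_{c,a}}{4h}.
\end{equation}
For the loop option, $\rho_{c,a}+o-v(c)$ equals $4h$ times the difference between \eqref{eq:loop} and $v(c)$. Therefore the action $a$ in use has $x_{c,a}=v(c)$, and the other action is improving if and only if $x_{c,1-a}>v(c)$.

Let $M$ be the largest $|v(c)|$ over all comparators. Since $\sum_tw_t\le1/20$, we have $|\rho_{c,a}|/(4h)\le1+M/80$. The store option bounds $x_{c,a}$ from above, and inspecting the other options gives $|x_{c,a}|\le62+M/50$. Hence
\[
M\le64\qquad\text{and}\qquad|\rho_{c,a}|\le8h .
\]
Each option other than store and the compare option of $A_k,B_k$ is controlled by the trigger displayed in it. While that trigger is off, wait, loop and compare contribute to the minimum a number within $2$ of $-20$, $20a$ and $40$, respectively. Once it is on, they contribute more than $100$, and store is preferred to them.

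\begin{lemma}\label{lem:calibrate}
From phase $2qg$ on, each residual of generation $g$ is constant, and is at most $\delta_g\coloneqq h^{(g+1)/2}$ in absolute value.
\end{lemma}

\begin{proof}
This is clear for $g=0$. Let $(c,a)$ have generation $g\ge1$ and digits $d_1,\dots,d_q$. From phase $2q(g-1)$ on, the wait and loop options of these digits are never chosen. By induction, their residuals are constant and bounded by $\delta\coloneqq\delta_{g-1}$. Up to its reading time, a digit uses compare, and so $|v(d_t)-40|\le64\eps+9h\le0.01$. Afterwards it uses store. If $a_t$ is its action in phase $p(d_t)$, then its value from then on is the constant $\bar v_t\coloneqq60+a_t+\rho_{d_t,a_t}$.

Put $y_t\coloneqq\xi_{c,a}/h+\sum_{s<t}w_s(\bar v_s-60.5)$. From phase $2qg$ on, $\rho_{c,a}$ equals the constant $hy_{q+1}$. We show by induction on $t$ that
\begin{equation}\label{eq:adc}
|y_t|\le w_t+8\delta/\eps .
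\end{equation}
This holds for $t=1$, because $|\xi_{c,a}|\le h/60$.

In phase $p(d_t)$, the state $c$ has no improving action, so $v(c)=\max\{x_{c,0},x_{c,1}\}$, and $z_{2qg}$ is off. If $a=0$, then action $1$ still uses wait, and action $0$ uses loop. If $a=1$, then both actions use loop. In either case, $v(c)$ is given by \eqref{eq:loop}. Consequently,
\[
x_{d_t,1}-x_{d_t,0}=\rho_{d_t,1}-\rho_{d_t,0}-\frac\eps4\Bigl(y_t+\sum_{s=t}^qw_s\bigl(v(d_s)-40\bigr)\Bigr).
\]
The last sum is at most $0.03w_t$ in absolute value, and $d_t$ has no improving action. So if $|y_t|>0.03w_t+8\delta/\eps$, then $a_t-1/2$ and $y_t$ have opposite signs. Since $y_{t+1}=y_t+w_t(a_t-1/2+\rho_{d_t,a_t})$, in all cases we get
\[
|y_{t+1}|\le(0.53+\delta)w_t+8\delta/\eps\le w_{t+1}+8\delta/\eps ,
\]
which proves \eqref{eq:adc}. Finally, $w_{q+1}\le2^{-q/2}\le h^{J/2}$. Hence
\[
h|y_{q+1}|\le h^{1+J/2}+8h\delta_{g-1}/\eps\le\sqrt h\,(1+8/\eps)\,\delta_g\le\delta_g .\qedhere
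\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
From phase $2qJ$ on, the states $A_k,B_k$ use compare. Their residuals are at most $h^{(J+1)/2}\le\alpha_N/4$, because $\alpha_N\ge2^{-16N}\ge h^{J/2}$. So these states form a counter with $\theta=40$. In phase $2qJ$, they are all right, and $v(A_0)-v(B_0)\le-1/2$. Switching on the last trigger makes this difference at least $499$. Then both states of layer $1$ are wrong, and all the others are still right. By Lemma~\ref{lem:counter}, the rule makes $2^{N+1}-2=H^{\Omega(J)}$ further switches.
\end{proof}

\section{Conclusion}

We showed that a small amount of noise makes \RF{} and the least-index rule polynomial for every fixed discount factor, and quasi-polynomial for every polynomial horizon. Several questions remain.

\medskip\noindent\textbf{1.} The question of \cite{LS24} allows an arbitrary discount factor, as well as the mean-payoff criterion. Our bounds grow with $H$, and we do not know the smoothed complexity of \RF{} when it is run directly on deterministic games of this kind. The difficulty is that a near-tie between two cycles can change the slacks by a large amount, without any action being put aside.

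\medskip\noindent\textbf{2.} Theorem~\ref{thm:lower} concerns the least-index rule, and uses exact payoffs for Min. Does it hold for \RF{}? Does it hold when all payoffs are perturbed, or for shortest paths? A bound polynomial in $m$, $H$ and $\phi$ is not excluded in any of these cases.

\medskip\noindent\textbf{3.} Does \RF{} have quasi-polynomial smoothed complexity on general linear programs, in the model of \cite{ST04}? Our proof uses special properties of games. In particular, slacks are Lipschitz in the payoffs, and an action that is replaced at a switch never returns during the ensuing recursive call. Neither property holds for general linear programs.

\medskip\noindent\textbf{4.} Example~\ref{ex:cancel} shows that noise does not help every rule, even for a constant horizon. Does it help the rule that picks an improving switch uniformly at random?

\end{document}
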